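\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\u{\mathbf u}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{Large}
\centerline{\bf Schmidt's problem on successive minima}
\centerline{\bf for an arbitrary diagonal flow}
\end{Large}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
For every one-parameter diagonal flow we find the Hausdorff and packing dimensions, in the ordinary metric, of the set of lattices whose $k$-th minimum tends to zero while the $l$-th, $l\ge k+2$, tends to infinity. We also construct one vector which solves Schmidt's problem for all weights at once.

\section{Introduction}

Let $\mu_1\le\dots\le\mu_d$ be the successive minima of a lattice in $\R^d$ with respect to the Euclidean ball. Take real numbers $\xi_1,\dots,\xi_n$ and parameters $N_1,\dots,N_n\ge1$ with product $N$. Simultaneous approximations to the $\xi_j$ are described by the lattice
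$$
\Lambda(\xi,\mathbf N)=\{(q/N,\,N_1(q\xi_1-p_1),\dots,N_n(q\xi_n-p_n)):\ q,p_j\in\Z\}.
$$
Suppose that all $N_j$ equal $N^{1/n}$ and that $1\le k\le n-1$. Answering a question of Schmidt \cite{S}, Moshchevitin \cite{Mo} found $\xi$ such that $1,\xi_1,\dots,\xi_n$ are linearly independent over $\Z$, $\mu_k\to0$ and $\mu_{k+2}\to\infty$. Keita \cite{Ke} obtained the best exponents in these two limits. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} bounded from below the dimension of the set of such vectors and, more generally, matrices. Mirzadeh \cite{Mi} proved that their bound is exact and treated any two minima; he reports independent work of Das and Simmons.

These results concern flows with only two distinct eigenvalues. For a general flow, Solan \cite{So} computes Hausdorff dimension in a special metric adapted to the flow, which gives bounds in the ordinary metric. For the weakest condition $\mu_1\to0$ and weighted vectors, the ordinary dimension is studied in \cite{LSST,KP,YZ}.

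Fix $d\ge3$ and numbers $a_1\ge\dots\ge a_d$ with zero sum, not all zero. Put
$$
g_t={\rm diag}(e^{a_1t},\dots,e^{a_dt}),\qquad
U=\Big\{1+\sum_{a_i>a_j}u_{ij}E_{ij}:\ u_{ij}\in\R\Big\}.
$$
Let $\chi_1\ge\dots\ge\chi_D$ be the positive differences $a_i-a_j$, listed with multiplicity. Thus $D=\dim U$. Put $E=\sum\chi_i$ and $A_j=a_1+\dots+a_j$. For $1\le m<d/2$ define
\begin{equation}\label{ell}
\ell_m=\max_{0\le c\le d-2m}(A_{c+1}+A_{c+3}+\dots+A_{c+2m-1}).
\end{equation}
Since $E=2\sum A_j$, we have $0<\ell_m<E$. Let $j$ be the least index with $\chi_1+\dots+\chi_j\ge\ell_m$, and set
\begin{equation}\label{kappa}
\kappa_m=j-1+\frac{\ell_m-\chi_1-\dots-\chi_{j-1}}{\chi_j}.
\end{equation}

Our results are as follows.

\medskip
{\bf Theorem 1.} {\it Let $k\ge1$, $k+2\le l\le d$ and $m=\min(k,d+1-l)$. Consider the set of all $u\in U$ such that

$\bullet$ the $D$ entries $u_{ij}$ are algebraically independent over $\mathbb Q$;

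$\bullet$ $\mu_k(g_tu\Z^d)\to0$ as $t\to\infty$;

$\bullet$ $\mu_l(g_tu\Z^d)\to\infty$ as $t\to\infty$.

\noindent Its Hausdorff and packing dimensions in the Euclidean metric are equal to $D-\kappa_m$. The same holds for the larger set defined by $\mu_l/\mu_k\to\infty$ alone.}

\medskip
{\bf Theorem 2.} {\it Let $1\le k\le n-1$. Denote by $N_*$ the least of the $N_j$, and by $M_k$ the product of the $n-k$ least of them. There exist algebraically independent $\xi_1,\dots,\xi_n\in(0,1)$ such that
$$
\mu_k(\Lambda(\xi,\mathbf N))\ll\left(\frac{(\log N)^{n+1}}{M_k}\right)^{\frac1{k+1}},\qquad
\mu_{k+2}(\Lambda(\xi,\mathbf N))\gg\frac{N_*}{\log N}
$$
whenever $N\ge3$ and $N_*\ge(\log N)^{n+1}$. In particular, $\mu_k\to0$ and $\mu_{k+2}\to\infty$ along $N_j=N^{w_j}$ for every choice of positive weights $w_j$ with sum $1$.}

\medskip
{\bf Remark 1.} For $a=(1/n,\dots,1/n,-1)$ we get $\kappa_m=m(n+1-m)/(n+1)$, so Theorem 1 contains Moshchevitin's theorem. For flows with two eigenvalues it is the formula of \cite{Mi}. For $a=(2,1,0,-1,-2)$, $k=2$, $l=4$ the dimension is $10-4/3$. The conditions on the minima do not depend on the non-expanding coordinates, so $\kappa_m$ is also their codimension in the space of all unimodular lattices. These conditions should not be confused with $k$-divergence in the sense of \cite{LRSY}, which is defined through iterated sets of limit points.

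{\bf Remark 2.} For unequal weights the vectors $\xi$ fill only a proper subgroup of $U$. We do not determine the dimension inside this subgroup; Theorem 2 gives existence there. For equal weights its exponents are the optimal ones of \cite{Ke}.

\medskip
Theorem 2 is proved in Section 2. As in \cite{Mo}, we alternate between rational subspaces of two consecutive dimensions.

Section 3 gives the upper bound in Theorem 1 by an integral inequality of the kind used in \cite{KKLM}. The number $\ell_m$ and the use of an auxiliary linear functional come from Mor's bounds for the entropy in the cusp of a maximal parabolic subgroup \cite{Mor}. A related potential appears in \cite{Mi}.

The lower bound occupies Sections 4--7. Its main step is a projection theorem, in the spirit of \cite{HS,BHR,LPZ}, for the quotients of $U$ considered in \cite{LY}. We use the projection entropy of \cite{FH}, Zariski closures of conditional measures as in \cite{EK}, and a drift argument modelled on \cite{BQ,EL}.

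The following notation is used from Section 3 on. Let $G=SL_d(\R)$, let $Z$ be the centralizer of the flow and $U^-$ the transpose of $U$. Put $P=ZU^-$ and $K=Z\cap SO(d)$. We write
$$h^t=g_thg_{-t}.$$
Give $G$ a right-invariant Riemannian metric which is left-invariant under $SO(d)$. For a subgroup $H$, let $H(r)$ be its intersection with the closed $r$-ball about $1$. Lattices $x,x'$ are {\it $\varepsilon$-close} if $x'\in G(\varepsilon)x$. The degree of a polynomial on $U$ or $U^-$ is its degree in the matrix entries. It is preserved by translations and by conjugation by $Z$. Finally, $\ell=\ell_m$. Note that $2m<d$.

\section{Proof of Theorem 2}

It is enough to consider tuples $\mathbf N$ of powers of $2$ with $N\ge N_0$ and $2N_*\ge(\log N)^{n+1}$. Define $R\ge1$ by $R^{k+1}=2M_k(\log N)^{-n-1}$. Let ${\cal G}$ be the set of $\xi\in(0,1)^n$ satisfying
\begin{equation}\label{good}
\mu_k<(k+1)!/R,\qquad \mu_{k+2}>N_*/\log N
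\end{equation}
for all these tuples. Let ${\cal G}_H$ be the open set defined by the tuples with $N\le H$.

For a set $J$ of $k$ indices, a {\it $J$-slice} is obtained by giving rational values to all $\xi_j$ with $j\notin J$.

\medskip
{\bf Lemma A.} {\it Fix a $J$-slice, an index $j_0\in J$ and an open set ${\cal B}$. The $(k-1)$-dimensional measure of ${\cal G}\cap{\cal B}$ in the section $\xi_{j_0}=x$ of the slice is a lower semicontinuous function of $x$.}

Proof. Let $Q$ be a common denominator of the fixed coordinates. Consider the coordinate subspace corresponding to $q$ and $J$. Lattice vectors outside it have length at least $N_*/Q$. So the second inequality in (\ref{good}) holds for large $N$.

The vectors in this subspace with $Q\mid q$ form a lattice of rank $k+1$. Its dual consists of the points
$$
\Big(\frac NQ\Big(r_0-Q\sum_{j\in J}r_j\xi_j\Big),\ (r_j/N_j)_{j\in J}\Big),\qquad r_0,r_j\in\Z.
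$$
If the first inequality in (\ref{good}) fails, Mahler's transference theorem gives two independent dual vectors of length at most $R$. The sublattice $r_j=0$ $(j\in J\setminus\{j_0\})$ has covolume $N/(QN_{j_0})\ge M_k/Q>R^2$ for large $N$. Hence one of the two vectors lies outside it.

There are $O(R^kN/M_k)$ choices of $(r_j)_{j\in J}$ for this vector. Each confines $\xi$ to a subset of the section of measure at most $2RQ/N$. The total is $O(Q(\log N)^{-n-1})$, uniformly in $x$, and this is summable over the tuples. So our function is a uniform limit of the corresponding functions for the open sets ${\cal G}_H\cap{\cal B}$. This proves Lemma A.

\medskip
Choose $N_0$ so that ${\cal G}$ has positive measure in some slice. Suppose that ${\cal G}\cap{\cal B}$ has positive measure in a $J$-slice, and let $j_0\in J$, $j_1\notin J$. By Lemma A it has positive measure in the section $\xi_{j_0}=x$ for all $x$ in an interval. Take a rational $x$ there and let $\xi_{j_1}$ vary. By Lemma A again, ${\cal G}\cap{\cal B}$ has positive measure in the resulting $(J\cup\{j_1\}\setminus\{j_0\})$-slice.

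Let $f$ be a nonzero integer polynomial. By such exchanges pass to $J=\{1,\dots,k\}$. Then exchange $1$ for $k+1$, then $2$ for $k+2$, and so on, choosing each rational value so that $f$ remains nonzero in the other variables. We reach a slice on which $f\ne0$ almost everywhere. Hence for any $H$ there is a ball ${\cal B}'$, with closure in ${\cal B}\cap{\cal G}_H\cap\{f\ne0\}$, such that ${\cal G}\cap{\cal B}'$ has positive measure in a slice. Repeat this for all $f$, with $H\to\infty$. A common point of the nested balls satisfies Theorem 2.

\section{Proof of Theorem 1: upper bound}

Put $\iota=(1,2,\dots,d)$. Call a partition of $\{1,\dots,d\}$ into intervals {\it admissible} if it separates $m$ from $d+1-m$. We identify a partition with the orthogonal projection $\pi$ which averages the coordinates over each interval.

\medskip
{\bf Lemma 1.} {\it There is $\phi\in\R^d$ with the following properties.

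1) $\langle\phi,f\rangle\le0$ for every non-decreasing $f$ with zero sum.

2) $\langle\pi\phi+\iota,a'\rangle\ge\ell+\langle\iota,a\rangle$ for every admissible $\pi$ and every permutation $a'$ of $a$.}

Proof. Let $c$ give the maximum in (\ref{ell}). Put $I=\{c+1,\dots,c+m\}$ and $I'=\{1,\dots,d-m\}\setminus I$. Let $\nu\in\R^d$ list, in non-decreasing order, the elements of $I$ twice and those of $I'$ once. Then $\nu_i-i=-\#\{1\le r\le m:\ c+2r\le i\}$. So $\nu-\iota$ is non-increasing and $\langle\nu-\iota,a\rangle=\ell$.

Call $i$ inner if $m<i\le d-m$, and outer otherwise. Let $\psi_i$ be the mean of $I'$ for inner $i$ and the mean of $I$ for outer $i$. Put $\phi=\psi-\iota$.

Consider an interval of an admissible partition, with $x$ outer and $y$ inner indices. Then $x\le m$. On this interval $\sigma=\pi\phi+\iota$ is a progression of difference $1$ with the same mean as $\psi$. The measure
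$$
\lambda=\frac xm\sum_{i\in I}\delta_i+\frac y{d-2m}\sum_{i\in I'}\delta_i
$$
also has this mean, and its mass is $x+y$. Cut it into consecutive pieces of mass $1$. Its atoms lie at integers and have mass at most $1$, so the means of consecutive pieces differ by at least $1$. These means therefore majorize the progression. By Jensen's inequality, for convex $F$ the sum of $F(\sigma_i)$ over the interval is at most $\int F\,d\lambda$.

Summing over the intervals gives $\sum F(\sigma_i)\le\sum F(\nu_i)$. Thus $\sigma$ is a convex combination of permutations of $\nu$. Hence $\langle\sigma,a'\rangle\ge\langle\nu,a\rangle$, which is 2). For the partition into points we have $\sigma=\psi$. So $\langle\phi,f\rangle\le\langle\nu-\iota,f\rangle\le0$, which is 1). This proves Lemma 1.

\medskip
For $h\in G$ define $\mathbf h(h)\in\R^d$ by $\mathbf h_1+\dots+\mathbf h_j=\log\|h(e_1\wedge\dots\wedge e_j)\|$. We use two classical facts. For $\varrho\in SO(d)$ the vector $\mathbf h(g_T\varrho)$ is a convex combination of permutations of $Ta$ (Kostant \cite{Ko}). Also, by Harish-Chandra \cite{HC},
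$$
\int_{SO(d)}e^{\langle\iota,\mathbf h(g_T\varrho)\rangle}d\varrho\le C(1+T)^Ce^{T\langle\iota,a\rangle}\qquad(T\ge0).
$$
Together with Lemma 1 they give, for admissible $\pi$,
\begin{equation}\label{HC}
\int_{SO(d)}e^{-\langle\pi\phi,\mathbf h(g_T\varrho)\rangle}d\varrho\le C(1+T)^Ce^{-\ell T}.
\end{equation}

{\bf Lemma 2.} {\it Let $\varepsilon>0$ and let $T$ be large. There is a continuous function $\Phi\ge1$ on unimodular lattices such that
$$\int_{U(3)}\Phi(g_Tux)\,du\le e^{-(\ell-\varepsilon)T}\Phi(x)$$
whenever $\mu_{d+1-m}(x)/\mu_m(x)$ is large enough.}

Proof. Let $R=C_1T$ with a large constant $C_1$. Let $f(x)$ be the projection of $(\log\mu_i(x)-Ri)_i$ to the hyperplane of zero sum. Let $\Pi$ be the nearest point projection onto the cone of non-decreasing vectors. Put $\Phi(x)=\exp(-\langle\phi,\Pi f(x)\rangle)$. By Lemma 1, $\Phi\ge1$.

The map $\Pi$ is $1$-Lipschitz and piecewise linear. Namely, $\Pi v=\pi v$, where $\pi$ is the partition into the intervals of constancy of $\Pi v$. If $\pi$ separates $j$ from $j+1$, then $v_j<v_{j+1}$.

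Let $v$ run over the segment from $f(x)$ to $f(g_Tux)$, whose length is $O(T)$. The vector $\Pi v$ stays within $O(R)$ of $(\log\mu_i(x))_i$. So every partition $\pi$ which occurs is admissible. If $\pi$ separates $j$ from $j+1$, then $\mu_{j+1}(x)/\mu_j(x)\ge e^{R-O(T)}$. For large $C_1$ it follows that $g_Tu$ maps the span of the first $j$ minimal vectors of $x$ to the corresponding span for $g_Tux$.

Let $\varrho_x\in SO(d)$ take the standard flag to the flag of minimal vectors of $x$. Minkowski's second theorem gives
$$\pi(f(g_Tux)-f(x))=\pi\mathbf h(g_Tu\varrho_x)+O(1).$$
Integrating along the segment, we obtain
$$
\Phi(g_Tux)\ll\Phi(x)\sum_{\pi\ {\rm admissible}}e^{-\langle\pi\phi,\mathbf h(g_Tu\varrho_x)\rangle}.
$$
Multiplying $u$ on the left by a bounded element of $P$ changes $\mathbf h$ by $O(1)$. So the integral of each term over $U(3)$ is dominated by its integral over a bounded subset of $G$. Since $G=P\cdot SO(d)$, it is dominated by (\ref{HC}). This proves Lemma 2.

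\medskip
We have $\mu_{d+1-m}/\mu_m\ge\mu_l/\mu_k$. So the larger set in Theorem 1 is covered by countably many sets ${\cal E}^{-t_0}u_0$ of the following kind: ${\cal E}\subset U(1)$, and for some lattice $x$ Lemma 2 applies throughout $G(10)g_t{\cal E}x$, $t\ge0$.

Put ${\cal E}_n=U(1)^{-nT}{\cal E}$. For $u_1,\dots,u_n\in U(3)$ let
$$u=u_n^{-(n-1)T}\cdots u_2^{-T}u_1,\qquad x_0=x,\quad x_i=g_Tu_ix_{i-1}.$$
For fixed $u_2,\dots,u_n$ the map $u_1\mapsto u$ preserves volume, and its image contains ${\cal E}_n$. If $u\in{\cal E}_n$, Lemma 2 applies to every $x_i$. Integrating $\Phi(x_n)\ge1$ successively in $u_n,\dots,u_1$, we get
$$\vol{\cal E}_n\ll e^{-(\ell-2\varepsilon)t},\qquad t=nT.$$

Take $j$ from (\ref{kappa}) and put $r=e^{-\chi_jt}$. Let $F\subset U$ be the subgroup with exponents greater than $\chi_j$. Then $U(r)\subset F(Cr)U(C)^{-t}$. Comparing volumes in $F$, we cover $U(r)$ by $O(\exp(t\sum_{i<j}(\chi_i-\chi_j)))$ left translates of $U(1)^{-t}$. So the $r$-neighbourhood of ${\cal E}$ has volume $O(r^{\kappa_m-2\varepsilon/\chi_j})$. Letting $\varepsilon\to0$, we see that the packing dimension is at most $D-\kappa_m$.

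\section{Lemmas concerning deep orbits}

Define the {\it depth} of a lattice to be $\min(-\log\mu_m,\log\mu_{m+2})$.

For $S\subset\{1,\dots,d\}$ put $a(S)=\sum_{i\in S}a_i$, $\bar a(S)=a(S)/|S|$ and
$$\lambda(S)=\sum_{j\in S,\ i\notin S}\max(a_i-a_j,0).$$
A lattice is {\it split} if it is a direct sum of lattices in the coordinate spaces $\R^S$, where $S$ runs over the blocks of a partition. Each summand is $e^f$ times a unimodular lattice. We call $f$ its {\it level} and the unimodular lattice its {\it shape}. Under the flow the level moves with speed $\bar a(S)$. If $a$ is constant on $S$, the block is called {\it scalar}, and its shape does not move. Otherwise the flow on shapes is mixing, by Moore's theorem.

We often use the following observation.

$(*)$ {\it Let $S,S'$ be blocks of a split lattice $x$. Suppose that the last minimum in $S$ is at most $\varepsilon$ times the first minimum in $S'$. Then $(1+Y)x$ is $O(\varepsilon)$-close to $x$ for every linear map $Y:\R^{S'}\to\R^S$.}

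Indeed, take a reduced basis of the summand in $S'$, and reduce its images under $Y$ modulo the summand in $S$.

\medskip
{\bf Lemma 3.} {\it Fix $r$ and let $\varepsilon$ be small. Take lattices $x_0,\dots,x_r$, times $T_j\ge0$ and nonempty Borel sets ${\cal H}_j\subset G(\varepsilon)$. Suppose that $g_{T_j}{\cal H}_jx_j\subset G(\varepsilon)x_{j+1}$ for $j<r$; we allow $T_r=\infty$. Consider those $u\in U(C\varepsilon)$ for which the orbit of $ux_0$ stays $C\varepsilon$-close to a concatenation of segments $g_th_jx_j$, $0\le t\le T_j$, with $h_j\in{\cal H}_j$. They form a nonempty set of volume $\gg\prod\vol{\cal H}_j$.}

Proof. Suppose that at time $t_j=T_0+\dots+T_{j-1}$ we are at $h'x_j$, with $h'\in G(O(\varepsilon))$. For $h\in{\cal H}_j$ write $hh'^{-1}=pu_j$ with $p\in P$, $u_j\in U$. The forward orbit of $u_jh'x_j=p^{-1}hx_j$ stays $O(\varepsilon)$-close to that of $hx_j$. These $u_j$ fill a set of volume $\gg\vol{\cal H}_j$.

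Put $u=u_r^{-t_r}\cdots u_1^{-t_1}u_0$. Later factors move the earlier segments by $O(\varepsilon)$. For fixed $u_1,\dots,u_r$ the map $u_0\mapsto u$ preserves volume. Now Fubini's theorem proves Lemma 3.

\medskip
We shall glue segments of two kinds.

{\it Legs.} Let $x,x'$ be split with the same blocks and with shapes in a fixed compact set. Suppose that $x'$ has the levels of $g_Tx$, and that the shapes of $x$ and $x'$ agree in the scalar blocks. Let $T$ be large. By mixing, the block-diagonal $h\in G(\varepsilon)$ with $g_Thx\in G(\varepsilon)x'$ have measure $\gg_\varepsilon1$ in the block-diagonal group. We may also require that, for $0\le t\le T$, the logarithms of the minima of each summand of $g_thx$ stay within $\sqrt T$ of its level. Indeed, the excluded shapes have measure $o(1/T)$.

Suppose in addition that the blocks are $S,S^c$ and that the level of $S$ stays at least $3\sqrt T$ below the other. Replace $h$ by $(1+Y')h(1+Y)$. Here $Y:\R^{S^c}\to\R^S$ is small, and $Y':\R^S\to\R^{S^c}$ stays small under conjugation by $g_t$, $0\le t\le T$. By $(*)$ the orbit moves by $O(\varepsilon)$. Such a leg thus has volume
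\begin{equation}\label{leg}
\gg_\varepsilon e^{-\lambda(S)T}.
\end{equation}

{\it Swaps.} Let $x$ be split with bounded shapes. Let $a_i>a_j$, and suppose that the level of the block of $j$ is far below that of $i$. We have
$$1+E_{ij}=(1+E_{ji})\,w\,(1+E_{ji}),$$
where $w$ exchanges $e_i$ and $e_j$ up to sign. Fix a large $\tau=\tau(\varepsilon)$. By $(*)$ the segment $g_t(1+E_{ij})x$, $|t|\le\tau$, begins $\varepsilon$-close to $g_{-\tau}x$ and ends $\varepsilon$-close to $g_\tau wx$. So $i$ and $j$ exchange blocks. A swap has volume $\gg_\varepsilon1$. When we insert it between two legs, we shorten each of them by $\tau$.

\medskip
Put $S_-=\{d-m+1,\dots,d\}$ and $S_+=\{1,\dots,m\}$. Call $x$ {\it outgoing} if for $t\ge0$
$$
\log\mu_i(g_tx)=\begin{cases}t\bar a(S_-)+O(1),&i\le m,\\ t\bar a(S_-^c)+O(1),&i>m.\end{cases}
$$
Call it {\it $\Delta$-outgoing} if, moreover, this half-orbit has depth at least $\Delta$. {\it Incoming} lattices are defined in the same way, with $t\le0$ and $S_+$.

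\medskip
{\bf Lemma 4.} {\it For every $\Delta$ some lattice is both $\Delta$-incoming and $\Delta$-outgoing.}

Proof. We first describe a motion of levels. There are three blocks $S,\{j\},S'$, in increasing order of level, with $|S|=m$. The two differences of levels are called the lower and the upper gap. Suppose that $1\in S$, that the middle block is $\{d\}$, and that both gaps are positive. Perform the following round.

(i) Flow until the lower gap closes. This happens because $a_d<\bar a(S)$. The upper gap does not decrease.

(ii) Divide the two lower blocks anew, with $\{1\}$ in the middle. Flow for a short time, so that both gaps are positive.

(iii) Swap $d$ with any index $i$ of the top block. Flow until the upper gap closes. This happens because the top block contains $d$. The lower gap does not decrease.

(iv) Divide the two upper blocks anew, with $\{d\}$ in the middle, and flow for a short time. Swap $1$ with any index $i'$ of the bottom block.

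A round replaces any $i'\in S\setminus\{1\}$ by any $i\in S'$. Starting from $S=S_+$, we can therefore arrive after a step (ii) at the bottom block $S_-$. From there flow forever. The lower gap grows. If the upper gap closes, merge the two upper blocks. If it does not, then $S_-^c$ is scalar and this gap is constant. Continue the initial position backwards in the same way. The two gaps never vanish together. Hence the bottom level is negative, the top level is positive, and both are bounded away from $0$.

A swap of indices with equal $a_i$ can be omitted: we rename these indices in the rest of the motion. Now multiply all times and levels by a large $R$. At each moment of change place the lattice $\bigoplus e^{f_i}\Z e_i$, where $f_i$ is the level of the block of $i$. Join these lattices by legs and swaps.

On the two infinite ends, perturb the shapes slightly so that their orbits are bounded. Such shapes are dense, as one sees from the full modules in a totally real number field. Apply Lemma 3, starting where the incoming ray ends. We obtain an orbit of depth $\gg R$ with the required behaviour at both ends. This proves Lemma 4.

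\medskip
{\bf Lemma 5.} {\it Let $x$ be $\Delta$-outgoing and $y$ be $\Delta$-incoming. There is $\varrho\in K$ with the following property. For $\varepsilon>0$ and all large $T$, the set of $u\in U(\varepsilon)$ such that $g_Tux\in G(\varepsilon)\varrho y$ and $g_tux$ has depth at least $\Delta-1$ on $[0,T]$ has volume at least $e^{-(\ell+\varepsilon)T}$.}

Proof. Put $S_c=\{c+1,c+3,\dots,c+2m-1\}$. We have $a(S_0)\ge0\ge a(S_{d-2m+1})$. So there are $0\le c\le d-2m$ and $\theta\in[0,1]$ with $\theta a(S_c)+(1-\theta)a(S_{c+1})=0$. Comparing the coefficients of each $a_i$ gives
$$
\lambda(S)+(c+m)a(S)=A_{c+1}+A_{c+3}+\dots+A_{c+2m-1}\qquad(S=S_c,\ S_{c+1}).
$$
Hence
\begin{equation}\label{mean}
\theta\lambda(S_c)+(1-\theta)\lambda(S_{c+1})\le\ell.
\end{equation}
We can pass from $S_-$ through $S_{c+1}$ and $S_c$ to $S_+$ by moves $j\mapsto j-1$. Omit the moves with $a_j=a_{j-1}$ by renaming, as above. We get sets $S^0=S_-,S^1,\dots,S^r$ related by swaps, with $a(S^j)$ increasing and $a(S^0)<0<a(S^r)$.

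For large $t$ the first $m$ minimal vectors of $g_tx$ span $g_tL$, where the subspace $L$ is fixed. Its covolume decays at the greatest possible rate, so $L$ is invariant under the flow. After a rotation from $K$ we have $L=\R^{S^0}$. By $(*)$ the orbit of $x$ is then asymptotic to a split orbit with bounded shapes. Similarly, for a suitable $\varrho$ the backward orbit of $\varrho y$ is asymptotic to a split orbit with lower block $S^r$.

Follow $x$ for time $T^{3/4}$. Then follow legs with lower blocks $S^0,\dots,S^r$, separated by swaps. Finish with the orbit segment of length $T^{3/4}$ ending at $\varrho y$.

Give the legs corresponding to $S_c$ and $S_{c+1}$ the lengths $\theta T$ and $(1-\theta)T$, and the others length $0$. Since $a(S^0)<0<a(S^r)$, we can change these lengths by $O(T^{3/4})$ so that each is at least $T^{3/4}$, the total time is $T$, and the final levels match. The lower level is a convex function of time. So it is at most $-c_1T^{3/4}$ on all the legs, with $c_1>0$.

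The first swap changes one $a_i$ in each block. Hence a block with more than one element is non-scalar on one of the first two legs. On that leg we pass to the shape which the remaining swaps transform into the shape required at the end. On the other legs we return to the starting shape. All these shapes lie in a compact set independent of $T$.

The first and last segments have volume $e^{-o(T)}$. Now Lemma 3, (\ref{leg}) and (\ref{mean}) prove Lemma 5.

\medskip
{\bf Lemma 6.} {\it Let $x$ be as in Lemma 4 and let $\varepsilon>0$. The set of $u\in U(\varepsilon)$ for which $ux$ is $(\Delta-1)$-outgoing is Zariski dense in $U$. The same is true for $U^-$ and incoming lattices.}

Proof. Use the previous construction with $y=x$, and append the forward orbit of $\varrho x$. Cut the last leg in the middle, at time $t$, at a split lattice $x^*$ whose non-scalar blocks $S$ have shape $\Z^S$. The group $U$ preserves $\R^{S^r}$ and acts trivially on the scalar blocks. So by $(*)$ the lattice $\gamma x^*$ is $o(1)$-close to $x^*$ as $T\to\infty$, for every integer matrix $\gamma\in U$.

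Given a degree, fix finitely many such $\gamma$ on which no nonzero polynomial of that degree vanishes identically. Gluing the first part gives a small $u_0$ with $g_tu_0x$ as close to $x^*$ as we wish. Then $\gamma g_tu_0x$ is also close to $x^*$. Gluing the second part gives $\gamma'$ close to $\gamma$ such that $(\gamma')^{-t}u_0$ belongs to our set. Here $\gamma'$ changes the earlier orbit appreciably only near time $t$, where the depth is $\gg T^{3/4}$. No nonzero polynomial of the given degree vanishes at all the points obtained.

Reversing time gives the second assertion. This proves Lemma 6.

\section{Lemmas concerning a Markov chain}

In this section and the next we fix $\Delta$, a small $\varepsilon>0$, and a degree $n_0$ which is large in terms of $d$. For $hq^{-1}\in PU$ define $\Theta_q(h)\in U$ by
$$P\,\Theta_q(h)=Phq^{-1}.$$
Its entries are rational functions of bounded degree. We fix a small $r_0$, depending only on the flow, so that their denominators stay away from zero in all that follows.

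Let $x_0$ be given by Lemma 4. Fix $J$ such that, for all small $r$, the set $Z(r)$ is covered by $J$ open balls of radius $r/2$ centred in it. Say that $B$ points are {\it in general position} if no nonzero polynomial of degree at most $C_dn_0$ vanishes at $B/2J$ or more of them. Here $C_d$ is a large constant. For large $B$, every Zariski dense subset of $U$ or $U^-$ contains such points. Fix such a $B$, and choose the following objects in order.

1) Points $v_1,\dots,v_B\in U^-(r_0/2)$ in general position, from Lemma 6.

2) A small $r$, to be specified in Lemma 8. Then points $z_1,\dots,z_J\in Z(r)$ and a Lipschitz partition of unity $\psi_1,\dots,\psi_J$ on $Z(r)$, with $\psi_j$ supported within $r/2$ of $z_j$.

3) Points $u_1,\dots,u_B\in U(r^2)$ in general position, from Lemma 6.

4) A large $T$. We put $M=\lceil e^{(E-\ell-\varepsilon)T}\rceil$.

Apply Lemma 5 to $z_ju_bx_0$ and $v_bx_0$. Remove the $U$-component of the final error by changing the initial point. Since $U(1)^{-T}$ has volume $\asymp e^{-ET}$, we obtain for each {\it letter} $\omega=(j,b,i)$, $1\le i\le M$, an orbit segment of depth $\ge\Delta-O(1)$ with
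$$
g_Th_\omega x_0=\varrho_\omega p_\omega x_0,\qquad \varrho_\omega\in K,\quad p_\omega\in P.
$$
As $T\to\infty$ we have $h_\omega\to z_ju_b$ and $p_\omega\to v_b$. For distinct letters with the same $j,b$ we have $(h_{\omega'}h_\omega^{-1})^T\to\infty$.

A {\it state} is a pair $s=(\varrho,p)$, where $\varrho\in K$ and $p=zv$ with $z\in Z(r)$, $v\in U^-(r_0)$. Put $[s]=\varrho p$. In this state we read the letter $(j,b,i)$ with probability $\psi_j(z)/BM$. Write $up=qh_\omega$ with $u\in U$, $q\in P$, and put
$$
u(s,\omega)=\varrho u\varrho^{-1},\qquad s\omega=(\varrho\varrho_\omega,\ \varrho_\omega^{-1}q^T\varrho_\omega p_\omega).
$$
The $Z$-component of $q$ is within $O(r^2)$ of $zz_j^{-1}$. So $s\omega$ is again a state, and its second entry is within $r$ of $v_b$. The choice of $j$ serves only to stop the errors in $Z$ from accumulating. We have
\begin{equation}\label{step}
g_Tu(s,\omega)[s]=[s\omega]\gamma_\omega,\qquad
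\gamma_\omega=(\varrho_\omega p_\omega)^{-1}g_Th_\omega,\quad\gamma_\omega x_0=x_0.
\end{equation}
By (\ref{step}), for fixed $s,j,b$ the $M$ sets $U(1)^{-T}u(s,\omega)$ are disjoint.

Suppose that $s$ and $s'$ read the same letter. Put $q=[s'][s]^{-1}$ and $q_1=[s'\omega][s\omega]^{-1}$. Then (\ref{step}) gives
\begin{equation}\label{hol}
\Theta_q(u^{-T}u(s,\omega))=\Theta_{q_1}(u)^{-T}u(s',\omega).
\end{equation}

Along a path $s_{n+1}=s_n\omega_{n+1}$ of this Markov chain, define $\u_n\in U(r_0/2)$ by
$$\u_n=\u_{n+1}^{-T}\,u(s_n,\omega_{n+1}).$$
Thus $\u_0=\u_n^{-nT}u^{(n)}$, where $u^{(n)}$ depends only on $s_0$ and the first $n$ letters. Let $\nu_s$ be the law of $\u_0$ when $s_0=s$.

\medskip
{\bf Lemma 7.} {\it 1) There is $c>0$ such that, for any initial state and any polynomial $f$ of degree at most $n_0$, with probability at least $1-2^{-n}$ we have $|f|\ge c^n\|f\|$ on $U(1)^{-nT}u^{(n)}$.

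2) If two states at distance $\delta$ read the same word, they stay at distance $O(\delta)$. Hence two chains started at them can be coupled, step by step, to read the same $n$ letters with probability $1-O(n\delta)$.}

Proof. 1) As $T\to\infty$, the set $U(1)^{-T}u(s,\omega)$ shrinks to the image of $u_b$ under the birational map $u\mapsto\varrho\,\Theta_p(z_ju)\varrho^{-1}$. By general position and compactness, $|f|\ge c\|f\|$ on this set for at least half of the values of $b$. In every case the polynomial $u\mapsto f(u^{-T}u(s,\omega))$ has norm $\gg_T\|f\|$. Iterating gives 1).

2) The quotient $\varrho'\varrho^{-1}$ does not change. Write $p'p^{-1}=zv$. After one step it becomes a $K$-conjugate of $(u'zvu^{-1})^T$. Here $u'zvu^{-1}$ lies in $P$ and is within $O(\dist(v,1))$ of $z$. So the size of $v$ decreases geometrically, and the size of $z$ changes by a summable amount. This proves Lemma 7.

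\medskip
Let $\{1\}\ne V\subset W\ne U$ be connected normal subgroups of $U$, normalized by the flow. Take a basis $\beta_i$ of the linear forms vanishing on the Lie algebra of $W$, with $\beta_i(\log u^t)=e^{\lambda_it}\beta_i(\log u)$. Put $|u|_W=\max|\beta_i(\log u)|^{1/\lambda_i}$. This is a function on $U/W$, and $|u^t|_W=e^t|u|_W$. Define the {\it drift} of two states by
$$
\dr(s,s')=\max_{u\in U(r_0),\ y\in V(r_0)}|\Theta_q(yu)\Theta_q(u)^{-1}|_W,\qquad q=[s'][s]^{-1}.
$$
It is continuous and vanishes for $s=s'$.

\medskip
{\bf Lemma 8.} {\it If $r$ is small enough, the following holds for all such $V,W$.

1) Reading a common letter changes the drift by a bounded factor.

2) Let $n$ be large. For any initial state, a set of words of length $n$ and probability at least $1/2$ contains two words whose final states satisfy $\dist(s,s')\le n^{-2}$ and $\dr(s,s')\ge e^{-Cn}$.}

Proof. 1) The functions $\beta_i(\log(\Theta_q(yu)\Theta_q(u)^{-1}))$ are polynomials of bounded degree divided by quantities of size $\asymp1$. So their maxima over the whole domain and over a subdomain of fixed size are comparable. Now use (\ref{hol}).

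2) The centre of the Lie algebra of $U$ is its top right block. As $V$ is normal, its Lie algebra contains a unit vector $X$ of this block.

We claim that $\Ad(UU^-)X$ spans $\mathfrak{sl}_d$. Let $Y$ be a matrix of rank one in the bottom left block. Then $({\rm ad}\,Y)^2X=-2\,{\rm tr}(XY)Y$. So the span of $\Ad(U^-)X$ contains that block. The block is $P$-invariant and $UP$ is dense in $G$, and the claim follows.

Let $\beta$ be a unit linear form vanishing on the Lie algebras of $P$ and $W$. Suppose that $\dr(s,s')=0$. Put $y=\exp(\tau X)$ and differentiate at $\tau=0$. We get $\beta(\Ad(\Theta_q(u)qu^{-1})X)=0$. Since $X$ is central and $\Theta_q$ is open, this means that
\begin{equation}\label{zero}
\beta(\Ad(uq)X)=0\quad\hbox{for all }u\in U.
\end{equation}

Consider states $(\varrho_b,p_b)$, indexed by at least $B/2J$ values of $b$. Assume that $p_b$ is within $r$ of $v_b$ and that the $\varrho_b$ are within $r$ of each other. For small $r$ there are no $X,\beta$ such that (\ref{zero}) holds for all pairs of these states. Otherwise, letting $r\to0$, we would get (\ref{zero}) for all $q=\varrho v_{b'}v_b^{-1}\varrho^{-1}$. By general position it would then hold for all $q\in U^-$, against the claim. This specifies $r$, in terms of the $v_b$ only. By compactness, in every such family some pair has drift at least a fixed positive constant.

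Now take the given set of words. It has a subset of probability at least $n^{-C}$ whose final states lie within $n^{-2}$ of each other. This subset contains at least $n^{-C}(BM)^n$ words. If every suffix were preceded in it by fewer than $B/2J$ values of $b$, there would be at most $(BM/2)^n$ words. So some suffix is preceded by at least $B/2J$ values. The states at the beginning of this suffix form a family as above, because $\varrho'\varrho^{-1}$ does not change along the suffix. Applying 1) along the suffix proves Lemma 8.

\section{A lemma concerning projections}

Let $F\ne U$ be the normal subgroup of $U$ corresponding to the exponents greater than some $\chi$; it may be trivial. Let $E_F$ be the sum of the other exponents. A bar denotes projection to $\bar U=U/F$.

Partition $\bar U$ into right translates of a bounded fundamental domain of its integer lattice. Let ${\cal D}_n$ be the image of this partition under $w\mapsto w^{-nT}$. Every set $\bar U(C)^{-nT}w$ meets a bounded number of its cells. Let $H_n(s)$ be the entropy of ${\cal D}_n$ with respect to $\bar\nu_s$.

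\medskip
{\bf Lemma 9.} {\it Put $\alpha_F=\min(\log M,TE_F)$. Then $H_n(s)\ge n\alpha_F-o(n)$ uniformly in $s$.}

Proof. {\it Step 1: reduction to a stationary chain.} Conditioning on the first $n$ letters gives
$$H_{n+L}(s)\ge H_n(s)+\mathbb E_sH_L(s_n)-O(1).$$
The measure $\bar\nu_s$ depends continuously on $s$. Smoothing the cells, we see that $H_L$ is within $O(1)$ of a continuous function.

Suppose that $H_n(s^{(n)})\le(\alpha_F-\delta)n$ for infinitely many $n$. Average the laws of the first $n$ states starting from $s^{(n)}$, and pass to a weak limit. We get a stationary measure for which the mean of $H_L$ is at most $(\alpha_F-\delta)L+O(1)$ for every $L$. By ergodic decomposition and Fatou's lemma, it is therefore enough to prove
\begin{equation}\label{goal}
\mathbb E H_n(s_0)\ge n\alpha_F-o(n)
\end{equation}
for an ergodic stationary chain $(s_n,\omega_n)_{n\in\Z}$.

We use the following recurrence principle. Suppose that the shift transforms a random linear subspace by a fixed diagonalizable operator with positive eigenvalues. Then the subspace is invariant and almost surely constant. Indeed, every orbit of this operator in a Grassmannian converges to a fixed point.

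\smallskip
{\it Step 2: the group $V$.} Draw a second future $\tilde\omega$, independently given $s_0$ and $\bar\u_0$. We call it a {\it companion} of $\omega$. Let $V\subset F$ be the Zariski closure of the support of $\tilde\u_0\u_0^{-1}$, given the first path.

The event $\tilde\omega_1=\omega_1$ has positive conditional probability, and on it the shifted paths are companions. So the set $V$ of the shifted path is contained in $V^T$. In each degree, compare the spaces of polynomials vanishing on these two sets. By stationarity they have equal dimensions, so the sets are equal. By the recurrence principle $V$ is constant and normalized by the flow.

Two independent companions of a path are companions of each other. Hence $VV^{-1}\subset V$. So $V$ is an algebraic subgroup of $U$, and is therefore connected.

Put $h=H(\omega_1\mid s_0,\bar\u_0)$ and $\omega^n=(\omega_1,\dots,\omega_n)$. We claim that
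\begin{equation}\label{fh}
H(\omega^n\mid s_0,\bar\u_0)=nh,\qquad H(\omega^n\mid s_0,{\cal D}_n(\bar\u_0))=nh+o(n).
\end{equation}
The first equality follows from the Markov property, and it gives the lower bound in the second. For the upper bound, take a positive continuous probability kernel $\psi$ with $-\mathbb E\log\psi(\omega_1\mid s_0,\bar\u_0)\le h+\delta$. The state $s_0$, the cell and $\omega^j$ determine $s_j$, and they determine $\bar\u_j$ up to a factor in $\bar U(C)^{-(n-j)T}$. So the conditional entropy of $\omega_{j+1}$ is at most $h+2\delta$ when $n-j$ is large. Summing over $j$ gives (\ref{fh}).

Suppose that $V$ is trivial. Then $s_0,\bar\u_0$ determine $\u_0$. Together with the entries $j,b$ of the first letter they determine that letter. So $h\le H(\omega_1\mid s_0)-\log M$, and (\ref{fh}) gives $\mathbb EH_n(s_0)\ge n\log M-o(n)$. From now on $V\ne\{1\}$.

\smallskip
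{\it Step 3: $V$ is normal in $U$.} The data $s_0,\omega^n$ determine the cell up to boundedly many choices. So (\ref{fh}) bounds the mutual information:
$$
I(\tilde\omega^n;\u_n\mid s_0,\omega^n)=H(\tilde\omega^n\mid s_0,\omega^n)-nh=o(n).
$$
Consider an event which would have exponentially small probability if $\tilde\omega^n$ and $\u_n$ were conditionally independent. By this bound its true probability is $o(1)$.

Let $f$ be a polynomial of degree at most $n_0$ with $f(yu)=f(u)$ for $y\in V$. Such polynomials separate the cosets $Vu$, as Malcev coordinates show. Put $w=\u_0\tilde\u_0^{-1}\in V$. Then $w^{nT}=\u_ny_n\tilde\u_n^{-1}$, where $y_n$ is determined by $s_0,\omega^n,\tilde\omega^n$. Hence
$$f(\u_ny_n)=f(\tilde\u_n)=O(1).$$
Fix $\delta>0$. By Lemma 7 and the preceding remark, the polynomial $u\mapsto f(uy_n)$ has norm at most $e^{\delta n}$ with probability tending to $1$. Up to a constant, the same is true of $u\mapsto f(uw^{nT})$.

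But $f(uw^t)=f(u)+\sum_{\lambda>0}e^{\lambda t}f_\lambda(u,w)$, where the sum is finite. So almost surely all $f_\lambda(\cdot,w)$ vanish. Thus $Vuw=Vu$ for every $u$. The elements $w$ are Zariski dense in $V$, so $V$ is normal.

\smallskip
{\it Step 4: the limit measure.} Let $\eta_t^{(L)}$ be the image of $\bar\nu_{s_{t-L}}$ under $w\mapsto(w\bar\u_{t-L}^{-1})^{LT}$. Normalize it to give integral $1$ to a fixed non-negative function in $C_c(\bar U)$ which is positive at $1$. We show that $\eta_t^{(L)}$ almost surely converges vaguely to a measure $\eta_t$ as $L\to\infty$.

Let $\zeta\in\bar U$ be independent of the chain, with a positive continuous density $\varphi$. Let ${\cal A}_L$ be generated by the past up to time $t-L$ and by $\zeta^{-1}\bar\u_{t-L}^{LT}$. These $\sigma$-algebras decrease. The conditional law of $\zeta$ given ${\cal A}_L$ is proportional to $\varphi\cdot(\eta_t^{(L)}\zeta)$, where $\eta\zeta$ denotes the right translate. By the reverse martingale theorem it converges to the conditional law given $\bigcap{\cal A}_L$. The support of that law contains $\zeta$. This proves the convergence.

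By construction $\eta_{t+1}$ is proportional to the image of $\eta_t$ under $w\mapsto w^T$. If two paths have the same past up to a time $j\le t$, then
\begin{equation}\label{palm}
\eta_t\ \propto\ \eta_t'\cdot(\bar\u_j'\bar\u_j^{-1})^{(t-j)T}.
\end{equation}

Let $W\supset F$ be the closed group of all $w\in U$ with $\eta_0\bar w\propto\eta_0$. By the recurrence principle, its Lie algebra is constant and invariant under the flow. The infimum of the homogeneous size $|w|_{\{1\}}$ over the other components of $W$ is positive, and the shift multiplies it by $e^T$. So it is infinite, that is, $W$ is connected.

Apply (\ref{palm}) to two independent futures. It shows that $\u_0^{-1}W\u_0$ is determined by the past. By Lemma 7, $W$ is normal.

Suppose that $W=U$. Then $\eta_0$ is Haar measure times a character, and the character is trivial by stationarity. Let ${\cal B}$ be a large box about $1$ in exponential coordinates. The cell of $\bar\u_0$ lies in ${\cal B}^{-nT}\bar\u_0$, so
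$$
\mathbb EH_n(s_0)\ge\sum_{j<n}\mathbb E\log\frac{\eta_j^{(j)}({\cal B})}{\eta_j^{(j)}({\cal B}^{-T})}.
$$
The logarithms are non-negative and tend to $TE_F$ in probability. This gives (\ref{goal}).

\smallskip
{\it Step 5: $W=U$.} Suppose not, and apply Lemma 8 to $V\subset W$. We shall change the past of two companions so that their projections separate slightly, while their limit measures remain almost equal.

Let $C_2\ge1$ be $e^T$ times the bound in Lemma 8.1. Put $C_3=1+T^{-1}\log C_2$.

Call a state $s$ {\it rich} if, for every state $s'$ and $q=[s'][s]^{-1}$, two companions starting at $s$ satisfy
\begin{equation}\label{rich}
|\Theta_q(\tilde\u_0)\Theta_q(\u_0)^{-1}|_W\ge c\,\dr(s,s')
\end{equation}
with probability at least $c$. By Step 2 and Lemma 7, for almost every $s$ no nonzero polynomial on $U\times V$ of degree at most $n_0$ vanishes almost surely at $(\u_0,\tilde\u_0\u_0^{-1})$. The unit sphere of such polynomials is compact. So we can fix $c>0$ such that $s_0$ fails to be rich with probability at most $1/(100C_3)$.

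Put $\delta=c/200$. Take a compact set ${\cal K}$ of normalized measures, all with stabilizer $W$, which contains $\eta_0$ with probability greater than $1-\delta/2$. Fix a metric for the vague topology. By compactness there is $\delta'>0$ such that
\begin{equation}\label{gap}
\eta,\eta'\in{\cal K},\quad\eta\propto\eta'\bar w,\quad\frac c{2C_2}\le|w|_W\le2
\quad\Longrightarrow\quad\dist(\eta,\eta')>5\delta'.
\end{equation}
Call a path {\it good at time $t$} if $\eta_t\in{\cal K}$, $\dist(\eta_t,\eta_t^{(L)})\le\delta'$ and $(s_{t-L},\u_{t-L})\in{\cal K}'$. Here ${\cal K}'$ is a compact set on which $\eta_t^{(L)}$ is a continuous function of this pair. Choose $L$ and ${\cal K}'$ so that a path is good with probability at least $1-\delta$.

Let $n$ be large and $n_1=C_1n$, with a large integer constant $C_1$. By Markov's inequality, a past up to time $0$ has the following two properties with probability at least $1/2$. Given this past,

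$\bullet$ the expected number of $j\in[0,2n_1]$ with $s_j$ not rich is at most $12n_1/(100C_3)$;

$\bullet$ the expected number of $t\in(n_1,2n_1]$ at which the path is not good is at most $4\delta n_1$.

\noindent Apply Lemma 8.2 to the last $n$ letters of the past. We find two such pasts whose states satisfy $\dist(s_0,s_0')\le n^{-2}$ and $\dr(s_0,s_0')\ge e^{-n_1T}$. Continue them by coupled futures $\omega,\omega'$. By Lemma 7 these agree up to time $3n_1$ with probability $1-o(1)$.

For $t\in(n_1,2n_1]$, let $\tau=\tau(t)$ be the first $j$ at which either the letters differ or $e^{(t-j)T}\dr(s_j,s_j')\le1$. While the letters agree the drift is $o(1)$, so $0<\tau\le t$. If they agree up to $\tau$, then
\begin{equation}\label{stop}
C_2^{-1}\le e^{(t-\tau)T}\dr(s_\tau,s_\tau')\le1.
\end{equation}
In that case a given value of $\tau$ comes from at most $C_3$ values of $t$. So we can fix a non-random $t$ with two properties. First, with probability at least $1/2-o(1)$ the letters agree up to $\tau$ and $s_\tau$ is rich. Second, each of the two paths is good at time $t$ with probability at least $1-12\delta$.

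At the stopping time $\tau$ draw a companion $\tilde\omega$ of $\omega$. Draw also a future $\tilde\omega'$ from $s'_\tau$, coupled with $\tilde\omega$. Each of the four paths has the law of the chain, given its past up to time $0$. Hence with probability at least $c/2-48\delta-o(1)>0$ all of the following hold:

$\bullet$ both couplings succeed up to time $3n_1$;

$\bullet$ inequality (\ref{rich}) holds at time $\tau$;

$\bullet$ all four paths are good at time $t$.

Take such an outcome. By (\ref{palm}) we have $\eta_t(\omega)=\eta_t(\tilde\omega)$. The measures $\eta_t^{(L)}$ of two coupled paths are $o(1)$-close. Hence
\begin{equation}\label{close}
\dist(\eta_t(\omega'),\eta_t(\tilde\omega'))\le4\delta'+o(1).
\end{equation}
On the other hand, put $q=[s'_\tau][s_\tau]^{-1}$. By (\ref{hol}), the points $\u'_\tau$ and $\tilde\u'_\tau$ differ from $\Theta_q(\u_\tau)$ and $\Theta_q(\tilde\u_\tau)$ by left factors in $U(1)^{-(3n_1-\tau)T}$. So (\ref{rich}) and (\ref{stop}) show that
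$$w=(\tilde\u'_\tau\,(\u'_\tau)^{-1})^{(t-\tau)T}$$
satisfies $c/2C_2\le|w|_W\le2$. By (\ref{palm}), $\eta_t(\omega')\propto\eta_t(\tilde\omega')\bar w$. Now (\ref{gap}) contradicts (\ref{close}). This proves Lemma 9.

\section{Proof of Theorem 1: lower bound}

Passing to dual lattices and reversing the order of the coordinates replaces $a_i$ by $-a_{d+1-i}$ and $(k,l)$ by $(d+1-l,d+1-k)$. It preserves $\kappa_m$, and it identifies the two groups $U$ by a polynomial isomorphism over $\mathbb Q$. So we may assume that $m=k$. It is then enough to construct orbits whose depth tends to infinity.

We first discard some words. Fix a state and a large $n$. Call a cell of ${\cal D}_n$ {\it heavy} if it contains $\bar u^{(n)}$ with probability greater than $e^{-n(\alpha_F-\varepsilon T)}$. The number of cells which occur is at most
$$\min((JBM)^n,\ Ce^{nTE_F})\ll e^{n(\alpha_F+\log JB)}.$$
If the heavy cells have total probability $\theta$, it follows that
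$$H_n(s)\le n(\alpha_F+\log JB-\theta\varepsilon T)+O(1).$$
By Lemma 9, $\theta\le\log(JB)/\varepsilon T+o(1)$. The numbers $J,B$ do not depend on $T$, and there are at most $D$ subgroups $F$. So for large $T$ and $n$, the words which avoid the heavy cells for every $F$ have probability at least $1/2$.

Condition on these words and put $L=nT$. For each state $s$ we obtain a random element $u=u^{(n)}\in U(1/2)$, which we call a {\it move} of duration $L$. It has the following properties.

(i) The orbit segment from $u[s]x_0$ of length $L$ has depth $\ge\Delta-O(1)$, and it ends at $[s']x_0$ for a state $s'$.

(ii) For a prescribed constant $C$ and all $F,w$, the event $u\in F\,U(C)^{-L}w$ has probability at most $\exp(-L(\min(E-\ell,E_F)-3\varepsilon))$.

(iii) A nonzero polynomial of degree at most $n_0$ has no zero on $U(1)^{-L}u$ with probability at least $1/2$.

Carry out this construction for a sequence of stages $i=1,2,\dots$, with $\Delta\to\infty$, $\varepsilon\to0$ and $n_0\to\infty$. The lattices $[s]x_0$ of stage $i$ are outgoing, and the base lattice of stage $i+1$ is incoming. So Lemma 5 gives a deep transition from any state of stage $i$ to a state of stage $i+1$. After a small change, one transition serves all nearby states. By compactness its duration can be taken independent of the state.

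At stage $i$ make so many moves that, at its end, the total duration of the first $i$ transitions and of one move of stage $i+1$ is less than $1/i$ of the time elapsed. Let $u_0,u_1,\dots$ now denote the successive moves and transitions, and let $t_0=0,t_1,\dots$ be their starting times. Let $\nu$ be the law of
$$u=\cdots u_2^{-t_2}u_1^{-t_1}u_0\in U(1).$$
If $x$ is the initial lattice, then by (i) the depth of $g_tux$ tends to infinity. By (iii), $\nu$ vanishes on every proper algebraic subvariety.

Let ${\cal B}$ be a set of diameter $e^{-R}$. Consider a move during $[t-L,t]$. Let $F$ correspond to the exponents greater than $R/t$. If $u,u'\in{\cal B}$, then $(u'u^{-1})^t$ is bounded modulo $F$. So, given the earlier moves, the condition $u\in{\cal B}$ confines this move to one set $F\,U(C)^{-L}w$, with $C$ depending only on the flow. Multiplying the bounds (ii), we obtain
$$
-\log\nu({\cal B})\ge\int_0^\infty\min\Big(E-\ell,\sum_{\chi_it\le R}\chi_i\Big)dt-o(R).
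$$
Take $j$ from (\ref{kappa}). The minimum equals $E-\ell$ for $t\le R/\chi_j$, and it equals the sum afterwards. So the integral is
$$
R\left(\frac{E-\ell}{\chi_j}+\sum_{i>j}\Big(1-\frac{\chi_i}{\chi_j}\Big)\right)=R(D-\kappa_m).
$$
By the mass distribution principle, every set of full $\nu$-measure has Hausdorff dimension at least $D-\kappa_m$.

Finally, write $x=h\Z^d$ and define $u^*\in U$ by $Pu^*=Puh$. The map $u\mapsto u^*$ is birational, and is a diffeomorphism outside a proper subvariety. The minima of $g_tu^*\Z^d$ and $g_tux$ differ by bounded factors for $t\ge0$. Since $\nu$ vanishes on proper subvarieties, the entries of $u^*$ are almost surely algebraically independent. Together with Section 3, this proves Theorem 1.

\end{document}
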